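\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[The equations of abelian and Kummer varieties]{The equations of abelian
and Kummer varieties: a proof of Beauville's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\e{\mathbf{e}}

\let\vt\vartheta
\let\vp\varphi
\let\ve\varepsilon
\let\mc\mathcal

\begin{document}

\begin{abstract}
An indecomposable principally polarized complex abelian variety $A$ of
dimension $g$ is embedded in $\P^{3^g-1}$ by theta functions of order three,
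and its Kummer variety $K$ is embedded in $\P^{2^g-1}$ by theta functions of
order two. We prove that $A$ is a scheme-theoretic intersection of quadrics
if $g \ge 2$, and that $K$ is a scheme-theoretic intersection of cubics if
$g \ge 3$ and no theta constant vanishes. Thus each is the common singular
scheme of the Heisenberg invariant cubics, respectively quartics, which are
singular along it. Both statements were conjectured by Beauville in 2003, and
were known in the two cases studied by Coble, abelian surfaces and Kummer
threefolds. More precisely, we show that these equations generate the
homogeneous ideal in every degree but one, where the defect is $2^g-1$ for $A$
and $(3^g+1)/2-2^g$ for $K$. The proof uses the Heisenberg group to produce
linear syzygies.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(A,\Theta)$ be an indecomposable principally polarized complex abelian
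variety of dimension $g \ge 2$. The linear system $|3\Theta|$ embeds $A$ in
$\P^{3^g-1}$, and $|2\Theta|$ embeds the Kummer variety $K=A/\{\pm 1\}$ in
$\P^{2^g-1}$. Let $I_A$ and $I_K$ be the two homogeneous ideals. We say that
$A$ has \emph{no vanishing theta constant} if no even theta function with
half-integer characteristic vanishes at the origin. It is known that $I_A$ is
generated by quadrics and cubics, and that $I_K$ is generated by cubics and
quartics when $A$ has no vanishing theta constant. We recall these results in
\S \ref{s:facts}.

Coble \cite{Coble1, Coble2} found that in low dimension the equations of
smaller degree play a special role. For $g=2$ there are nine quadrics through
$A$, and they are the partial derivatives of one cubic form. Barth
\cite{Barth} proved that they define $A$ as a scheme. For $g=3$ and no
vanishing theta constant there are eight cubics through $K$, and they are the
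partial derivatives of one quartic form. They define $K$ as a set by
Narasimhan and Ramanan \cite{NR}, and as a scheme by Laszlo \cite{Laszlo}.

Beauville showed that the equations of smaller degree never generate the
ideal \cite[Proposition~3]{Beauville}. He conjectured that they nevertheless
define $A$ and $K$ as schemes in all higher dimensions, under the same
assumption on theta constants in the case of $K$ \cite[(2.3)]{Beauville}. We
prove both parts of this conjecture, in a sharper form.

\begin{theorem}
\label{thm:A}
Let $g \ge 2$ and let $J_A$ be the ideal generated by the quadrics in $I_A$.
Then $I_A/J_A$ is concentrated in degree three and has dimension $2^g-1$. In
particular, $A$ is the scheme-theoretic intersection of the quadrics
containing it.
\end{theorem}

\begin{theorem}
\label{thm:K}
Let $g \ge 3$, assume that $A$ has no vanishing theta constant, and let $J_K$
be the ideal generated by the cubics in $I_K$. Then $I_K/J_K$ is concentrated
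in degree four and has dimension $(3^g+1)/2-2^g$. In particular, $K$ is the
scheme-theoretic intersection of the cubics containing it.
\end{theorem}

The two dimensions are the numbers of minimal cubic generators of $I_A$ and of
minimal quartic generators of $I_K$. To our knowledge the conjecture was not
known for any $A$ with $g \ge 3$, or for any $K$ with $g \ge 4$.

\begin{remark}
The assumption on theta constants cannot be dropped in any dimension, by
Proposition~\ref{prop:hyp} below. We do not determine what happens when $A$
has a vanishing theta constant but is not a hyperelliptic Jacobian.
\end{remark}

\subsection{Other results on these equations}

For the systems $|n\Theta|$ with $n \ge 4$, the ideal of $A$ is generated by
quadrics, by work of Mumford and Kempf (see \cite{Kempf} and
\cite[\S 7.4]{BL}). Pareschi and Popa \cite{PP} proved the same for the cube
of an ample line bundle without base divisor; this excludes principal
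polarizations. For Kummer varieties embedded by $|2n\Theta|$ with $n \ge 2$,
generation by quadrics is due to Khaled \cite{Khaled} for $n \ge 3$ and to
Caucci \cite{Caucci} for $n=2$. So the two embeddings considered here are the
first ones in their respective series, and are the ones not covered by these
theorems. The equations of hyperelliptic Kummer varieties have recently been
studied by Laga and Thorne \cite{LT} and by Partouche \cite{Partouche}.

\subsection{The Coble hypersurfaces}

The quadrics through $A$ are spanned by the partial derivatives of the
Heisenberg invariant cubics singular along $A$, and similarly for $K$ and
quartics. This is shown in \cite{Beauville}; see also \cite[\S 3]{OP}. Our
theorems therefore extend Coble's descriptions of $A$ and $K$ as singular loci
to every dimension. The hypersurfaces needed can be indexed by the points of
$\Theta$. In the notation of \S \ref{s:review}, put
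\begin{displaymath}
C_a=\sum_{j,l \in (\Z/3)^g} \vt_j(a)\, x_l\, x_{l+j}\, x_{l-j},
\qquad
Q_a=\sum_{m \textrm{ even}} \frac{\theta_m(2a)}{\theta_m(0)}\, q_m^2 .
\end{displaymath}

\begin{corollary}
\label{cor:coble}
Let $a$ run over the zeros of $\theta$. In the situation of
Theorem~\ref{thm:A}, the intersection of the singular schemes of the cubics
$C_a=0$ is $A$. In the situation of Theorem~\ref{thm:K}, the intersection of
the singular schemes of the quartics $Q_a=0$ is $K$.
\end{corollary}

The theta identities behind these formulas, and behind our proofs, are of
classical type. Closely related expressions for the equations appear in
\cite{BLcubic}, \cite{Khaled} and \cite{vG}. What is new here is the control
of the syzygies between the equations.

\subsection{Outline of the proofs}

Write $I/J$ for either of the two quotients. It is generated in a single
degree, so we must show that linear forms annihilate its generators. There are
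two steps.
\begin{enumerate}
\item We show that the Heisenberg group acts trivially on the generators of
$I/J$. The reason is that a theta function which vanishes on several
translates of $\Theta$ is divisible by the product of their equations.
\item We write down matrices of equations which satisfy an evident syzygy.
By step (1), modulo $J$ only the invariant part of such a matrix survives. The
syzygy then says that an invariant generator is annihilated by all linear
forms.
\end{enumerate}
For $A$, the syzygy in step (2) is $\psi \wedge (r \wedge \psi)=0$, where
$\psi$ and $r$ are vectors of linear and quadratic forms, and it reaches every
generator at once. For $K$, step (2) has three parts:
\begin{enumerate}
\item[(2a)] We construct matrices of quadrics $B(t)$ such that $B(t)x$ is a
vector of cubic equations when $t \in \Theta$, and $B(s)B(t)$ is a matrix of
quartic equations when $s \pm t \in \Theta$. Modulo $J$ the latter is a scalar
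matrix, so if all three conditions hold its trace is annihilated by the
coordinates $x$.
\item[(2b)] We show that a section of $\mc{O}(2\Theta) \boxtimes
\mc{O}(2\Theta)$ which vanishes at all the resulting points $(s+t,s-t)$
vanishes on $\Theta \times \Theta$. This is where $g \ge 3$ is needed.
\item[(2c)] We deduce that the traces in (2a) span the invariant quartic
equations.
\end{enumerate}

\subsection{Complements}

Together with \cite{PP}, Theorem~\ref{thm:A} settles the corresponding question
for every polarization.

\begin{proposition}
\label{prop:all}
Let $L$ be an ample line bundle on a complex abelian variety $X$. The image of
$X$ under $|L^3|$ is a scheme-theoretic intersection of quadrics if and only
if $X$ contains no elliptic curve of $L$-degree one.
\end{proposition}

The following is a simple consequence of Fay's trisecant identity, and is
presumably known to experts.

\begin{proposition}
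\label{prop:hyp}
The Kummer variety of a hyperelliptic Jacobian of dimension $g \ge 2$ is not
an intersection of cubics, even as a set.
\end{proposition}

These two propositions and Corollary~\ref{cor:coble} are proved in
\S \ref{s:compl}.

\section{Review of theta functions}
\label{s:review}

This section fixes notation, records two identities, and lists the published
results on which the proofs depend.

\subsection{The spaces $V_n$}

Write $A=\C^g/(\Z^g+\tau\Z^g)$, and put $\e(u)=\exp(2\pi i u)$ and
$\tau[k]=k \cdot \tau k$. We often use the same letter for a point of $\C^g$
and its image in $A$. Let $V_n$ be the space of entire functions satisfying
\begin{displaymath}
f(z+\mu+\tau\nu)=\e(-n\tau[\nu]/2-n\,\nu \cdot z)\, f(z)
\qquad (\mu,\nu \in \Z^g).
\end{displaymath}
It has the basis
\begin{displaymath}
\vt^{(n)}_j(z)=\sum_{k \equiv j \bmod n} \e(\tau[k]/2n+k \cdot z),
\qquad j \in (\Z/n)^g,
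\end{displaymath}
and $\vt^{(n)}_j(-z)=\vt^{(n)}_{-j}(z)$. We put $\theta=\vt^{(1)}_0$ and take
$\Theta$ to be its divisor, so that $V_n=H^0(A,\mc{O}(n\Theta))$. Let $V_n^+$
be the subspace of even functions. Then $V_2^+=V_2$, while $V_3^+$ and $V_6^+$
have dimensions $(3^g+1)/2$ and $2^g(3^g+1)/2$.

Throughout, $N=2^g$, the indices $\sigma,\rho,\kappa$ lie in $(\Z/2)^g$, and
the indices $j,l$ lie in $(\Z/3)^g$. We abbreviate $\vp_\sigma=
\vt^{(2)}_\sigma$ and $\vt_j=\vt^{(3)}_j$, and we write $\vt_{\sigma,j}$ for
the basis element of $V_6$ whose index is $\sigma$ modulo $2$ and $j$ modulo
$3$. The column vector $\vp(z)=(\vp_\sigma(z))$ in $\C^N$ is never zero.

For $c=(c',c'') \in \Q^g \times \Q^g$ put
\begin{displaymath}
\theta[c](z)=\sum_{k \in \Z^g+c'} \e(\tau[k]/2+k \cdot (z+c'')).
\end{displaymath}
We also write $c$ for the point $\tau c'+c''$ of $A$. The divisor of
$\theta[c]$ is $\Theta-c$, and its factor of automorphy is that of $\theta$
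multiplied by the character $\e(c' \cdot \mu-c'' \cdot \nu)$. We represent the
points of $A[3]$ by $c \in \{0,\pm 1/3\}^{2g}$. The corresponding functions
$\theta[c](3z)$ form a basis of $V_9$.

For $m=(\alpha,\beta) \in \{0,1\}^g \times \{0,1\}^g$ put
$\theta_m=\theta[\alpha/2,\beta/2]$; such indices are added modulo $2$. This
function has parity $\ve(m)=(-1)^{\alpha \cdot \beta}$, and we call $m$ even
or odd accordingly. The functions $\theta_m(2z)$ form a basis of $V_4$. Let
$\langle u,v \rangle=\sum u_\sigma v_\sigma$, and define an $N \times N$ matrix
$U_m$ by
\begin{displaymath}
\langle u,U_m v \rangle=\sum_\sigma (-1)^{\sigma \cdot \beta}
u_\sigma v_{\sigma+\alpha}.
\end{displaymath}
Then $U_0$ is the identity, $U_m^T=\ve(m)U_m$ and $U_mU_n=\pm U_{m+n}$. Every
$N \times N$ matrix $X$ has the unique expansion
\begin{equation}
\label{eq:expand}
X=\frac{1}{N}\sum_m \tr(U_m^TX)\, U_m .
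\end{equation}
The matrices $U_m$ induce on $\P^{N-1}$ the translations of $K$ by $A[2]$. If
$x=(x_\sigma)$ is the vector of coordinates, we put
$q_m=\langle x,U_mx \rangle$. This is zero for odd $m$, and the $q_m$ with $m$
even form a basis of the quadratic forms.

\subsection{Two identities}

\begin{lemma}
For all $u,v,z,w \in \C^g$ we have
\begin{align}
\label{eq:add}
\langle \vp(u),U_m\vp(v) \rangle &= \theta_m(u+v)\,\theta_m(u-v), \\
\label{eq:six}
\theta(2z-w)\,\vp_\sigma(z+w) &= \sum_j \vt_{\sigma,j}(z)\,\vt_j(w).
\end{align}
\end{lemma}

\begin{proof}
The first is the classical addition formula. Its left side is a sum over pairs
$k,k' \in \Z^g$ with $k+k' \equiv \alpha \bmod 2$, and the substitution
$(k,k') \mapsto ((k+k')/2,(k-k')/2)$ turns it into the right side.

The left side of the second is the sum of
\begin{displaymath}
\e\big(\tau[n]/2+\tau[k]/4+(2n+k) \cdot z+(k-n) \cdot w\big)
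\end{displaymath}
over $n,k \in \Z^g$ with $k \equiv \sigma \bmod 2$. Put $i=2n+k$ and $i'=k-n$.
Then $(i,i')$ runs once over the pairs with $i \equiv \sigma \bmod 2$ and
$i \equiv i' \bmod 3$, and $\tau[n]/2+\tau[k]/4=\tau[i]/12+\tau[i']/6$. This
gives the right side.
\end{proof}

Taking $w=-z'$ in \eqref{eq:six}, and then $z'=z$, we get
\begin{align}
\label{eq:gamma}
\sum_j \vt_{\sigma,j}(z)\,\vt_{-j}(z') &= \theta(2z+z')\,\vp_\sigma(z-z'), \\
\label{eq:gamma0}
\sum_j \vt_{\sigma,j}(z)\,\vt_{-j}(z) &= \theta(3z)\,\vp_\sigma(0).
\end{align}

\subsection{Facts needed about $\Theta$ and the two ideals}
\label{s:facts}

\begin{itemize}
\item[(F1)] The divisor $\Theta$ is reduced and irreducible, and is preserved
by no non-zero translation. Its Gauss map, from its smooth locus to
$\P^{g-1}$, is dominant \cite[\S\S 4.3, 4.4]{BL}. It is normal
\cite[Theorem~1]{EL}, so its singular locus has dimension at most $g-3$.
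\item[(F2)] If $L$ is an ample line bundle on an abelian variety, then its
theta group acts irreducibly on $H^0(L)$ \cite[\S 1]{Mumford}. Hence a
non-empty set of divisors in $|L|$ spans $|L|$ as soon as it is stable under
all translations which preserve $L$.
\item[(F3)] The maps $\Sym^d V_3 \to V_{3d}$ are surjective \cite{Koizumi},
and $I_A$ is generated in degrees at most three
(\cite{Kempf}, \cite[\S 7.4]{BL}).
\item[(F4)] If $A$ has no vanishing theta constant, then the maps
$\Sym^d V_2 \to V_{2d}^+$ are surjective \cite[Corollary~1.5]{Sasaki}, and
$I_K$ is generated in degrees at most four (\cite[Theorem~3.2]{Khaled}; see
also \cite{Tirabassi}).
\item[(F5)] The degree three part of $I_A/J_A$ has dimension at least $2^g-1$.
If $A$ has no vanishing theta constant, the degree four part of $I_K/J_K$ has
dimension at least $(3^g+1)/2-2^g$. These bounds are the differences of the
dimensions of spaces of invariants computed in the proof of
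\cite[Proposition~3]{Beauville}.
\end{itemize}

\section{The cubic generators of $I_A$ are invariant}
\label{s:A1}

\noindent
{\it In this section and the next, $S=\Sym V_3$, $I=I_A$ and $J=J_A$.}

\vskip 1ex

Our aim here is to find a spanning set for the degree three part of $I/J$.
Let $x_l \in S_1$ be the variable corresponding to $\vt_l$. Put $R=S/J$ and
$M=I/J$, so that $M_3$ is the kernel of $R_3 \to V_9$. By (F3) we may identify
$R_2$ with $V_6$. Let $y_{\sigma,j} \in R_2$ correspond to $\vt_{\sigma,j}$,
and define elements of $R_3$ by
\begin{displaymath}
\gamma_\sigma=\sum_j y_{\sigma,j}\,x_{-j}, \qquad
c_{\sigma\rho}=\vp_\rho(0)\,\gamma_\sigma-\vp_\sigma(0)\,\gamma_\rho .
\end{displaymath}
By \eqref{eq:gamma0}, the image of $\gamma_\sigma$ in $V_9$ is
$\vp_\sigma(0)\theta(3z)$. Thus $c_{\sigma\rho}$ lies in $M_3$.

\begin{proposition}
\label{prop:A-span}
The $c_{\sigma\rho}$ span $M_3$, and $\dim M_3 \le 2^g-1$.
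\end{proposition}

We regard $V_3^{\otimes 3}$ as a space of functions of $(z_1,z_2,z_3)$. For
$c \in A[3]$ and $a \in \C^g$ put
\begin{multline*}
P_c(a)=\theta[c](z_1+z_2+z_3)\,\theta(z_1-z_2+a) \\
\cdot\,\theta[-c](z_2-z_3+a)\,\theta[c](z_3-z_1+a).
\end{multline*}
Multiplying the factors of automorphy shows that this function belongs to
$V_3$ in each of the four variables $z_1$, $z_2$, $z_3$ and $a$.

\begin{lemma}
\label{lem:P}
The elements $P_c(a)$ span $V_3^{\otimes 3}$.
\end{lemma}

\begin{proof}
The divisor of $P_c(a)$ on $A^3$ is the sum of the pull-backs of $\Theta$ under
the four maps
\begin{displaymath}
z_1+z_2+z_3+c, \quad z_1-z_2+a, \quad z_2-z_3+a-c, \quad z_3-z_1+a+c.
\end{displaymath}
Let $\eta \in A[3]$. Adding $\eta$ to $z_1$, $z_2$ or $z_3$ has the same effect
as replacing $(c,a)$ by $(c+\eta,a+\eta)$, $(c+\eta,a-\eta)$ or $(c+\eta,a)$,
respectively. So this set of divisors is stable under $A[3]^3$, and (F2)
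applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A-span}]
For each of the three diagonals $z_i=z_k$, the surjection
$V_3^{\otimes 3} \to R_3$ factors through restriction to that diagonal:
\begin{displaymath}
V_3^{\otimes 3} \to V_6 \otimes V_3=R_2 \otimes R_1 \to R_3 .
\end{displaymath}
Let $\bar{P}_c(a)$ be the image of $P_c(a)$ in $R_3$. As a function of $a$ it
is an element of $V_3 \otimes R_3$.

Suppose $c \ne 0$. If one of $\theta(a)$, $\theta[-c](a)$, $\theta[c](a)$ is
zero, then $P_c(a)$ vanishes on one of the diagonals, so $\bar{P}_c(a)=0$.
These three functions define distinct prime divisors by (F1), and their
product lies in $V_3$. Therefore
\begin{displaymath}
\bar{P}_c(a)=\theta(a)\,\theta[-c](a)\,\theta[c](a)\, p_c
\end{displaymath}
for an element $p_c \in R_3$ independent of $a$. Setting $z_1=z_2=z_3=z$ shows
that $p_c$ maps to $\theta[c](3z)$ in $V_9$.

Suppose $c=0$. By \eqref{eq:add}, the restriction of $P_0(a)$ to $z_1=z_2=z$,
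$z_3=z'$ is
\begin{displaymath}
\theta(a)\sum_\sigma \vp_\sigma(a)\,\theta(2z+z')\,\vp_\sigma(z-z').
\end{displaymath}
So \eqref{eq:gamma} gives
$\bar{P}_0(a)=\theta(a)\sum_\sigma \vp_\sigma(a)\gamma_\sigma$.

By Lemma~\ref{lem:P}, the $\gamma_\sigma$ and the $p_c$ with $c \ne 0$ span
$R_3$. Since the functions $\theta[c](3z)$ are linearly independent, a
combination $\sum u_\sigma\gamma_\sigma+\sum v_cp_c$ lies in $M_3$ exactly when
all $v_c$ vanish and $\sum u_\sigma\vp_\sigma(0)=0$. As $\vp(0) \ne 0$, both
assertions follow.
\end{proof}

We now bring in the Heisenberg group. For $\alpha,\beta \in \Z^g$ and
$f \in V_{3k}$ put
\begin{displaymath}
(D_\alpha f)(z)=f(z+\alpha/3), \qquad
(T_\beta f)(z)=\e(k\tau[\beta]/6+k\,\beta \cdot z)\,f(z+\tau\beta/3).
\end{displaymath}
These are automorphisms of the ring $\bigoplus_k V_{3k}$. They therefore act on
$S$ preserving $I$ and $J$, and they act on $R$ compatibly with the
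identification $R_2=V_6$. The defining series give
\begin{align*}
D_\alpha x_l &= \e(l \cdot \alpha/3)\,x_l, & T_\beta x_l &= x_{l+\beta}, \\
D_\alpha y_{\sigma,j} &= \e(j \cdot \alpha/3)\,y_{\sigma,j}, &
T_\beta y_{\sigma,j} &= y_{\sigma,j-\beta}.
\end{align*}
Let $\pi:R_3 \to R_3$ be the average of the operators $T_\beta D_\alpha$, with
$\alpha$ and $\beta$ running over $(\Z/3)^g$. Then
\begin{equation}
\label{eq:pi}
\pi(y_{\sigma,j}\,x_l)=
\begin{cases}
3^{-g}\gamma_\sigma & \textrm{if $j+l=0$,} \\
0 & \textrm{otherwise.}
\end{cases}
\end{equation}
Each $\gamma_\sigma$ is invariant, so Proposition~\ref{prop:A-span} has the
following consequence.

\begin{corollary}
\label{cor:A-inv}
The operator $\pi$ is the identity on $M_3$.
\end{corollary}

\section{Completion of the proof of Theorem~\ref{thm:A}}
\label{s:A2}

It remains to find the linear syzygies.

\begin{proposition}
\label{prop:A-kill}
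We have $x_l\,c_{\sigma\rho}=0$ in $R_4$ for all $l$, $\sigma$ and $\rho$.
\end{proposition}

For $w \in \C^g$ define
\begin{displaymath}
r_\sigma(w)=\sum_j \vt_j(w)\,y_{\sigma,j} \in R_2, \qquad
\psi_\sigma(w)=\sum_l \vt_{\sigma,l}(w)\,x_l \in R_1 .
\end{displaymath}

\begin{lemma}
\label{lem:minor}
In $R_3$ we have
\begin{displaymath}
r_\sigma(w)\psi_\rho(w)-r_\rho(w)\psi_\sigma(w)
=3^{-g}\,\theta(3w)\,c_{\sigma\rho}.
\end{displaymath}
\end{lemma}

\begin{proof}
By \eqref{eq:six}, the elements $r_\sigma(w)$ and $\psi_\rho(w)$ are the
functions of $z$
\begin{displaymath}
\theta(2z-w)\,\vp_\sigma(z+w) \qquad \textrm{and} \qquad
\theta(2w-z)\,\vp_\rho(z+w).
\end{displaymath}
Their product in $V_9$ is symmetric in $\sigma$ and $\rho$. So the left side of
the asserted identity lies in $M_3$, and by Corollary~\ref{cor:A-inv} it equals
its image under $\pi$. By \eqref{eq:pi} and \eqref{eq:gamma0},
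\begin{displaymath}
\pi\big(r_\sigma(w)\psi_\rho(w)\big)
=3^{-g}\gamma_\sigma\sum_j \vt_j(w)\,\vt_{\rho,-j}(w)
=3^{-g}\,\theta(3w)\,\vp_\rho(0)\,\gamma_\sigma .
\end{displaymath}
Subtracting the same formula with $\sigma$ and $\rho$ exchanged gives the
lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A-kill}]
We may assume $\sigma \ne \rho$. Since $N \ge 4$ we can choose a third index
$\kappa$. The determinant
\begin{displaymath}
\begin{vmatrix}
\psi_\kappa(w) & \psi_\sigma(w) & \psi_\rho(w) \\
r_\kappa(w) & r_\sigma(w) & r_\rho(w) \\
\psi_\kappa(w) & \psi_\sigma(w) & \psi_\rho(w)
\end{vmatrix}
\end{displaymath}
is zero. Expand it along the first row, apply Lemma~\ref{lem:minor}, and cancel
the non-zero function $\theta(3w)$. We obtain
\begin{displaymath}
\psi_\kappa(w)\,c_{\sigma\rho}+\psi_\sigma(w)\,c_{\rho\kappa}
+\psi_\rho(w)\,c_{\kappa\sigma}=0
\end{displaymath}
in $R_4$ for all $w$. The functions $\vt_{\kappa,l}$, $\vt_{\sigma,l}$,
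$\vt_{\rho,l}$, for varying $l$, are distinct members of a basis of $V_6$. The
coefficient of $\vt_{\kappa,l}(w)$ in the last equation is
$x_l\,c_{\sigma\rho}$, which is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By (F3), the $S$-module $M$ is generated by $M_3$. By
Propositions~\ref{prop:A-span} and~\ref{prop:A-kill} we have $S_1M_3=0$, so
$M=M_3$. Its dimension is $2^g-1$ by Proposition~\ref{prop:A-span} and (F5).
As $I$ and $J$ agree in all degrees $\ge 4$, they define the same subscheme.
\end{proof}

\section{The quartic generators of $I_K$ are invariant}
\label{s:K1}

\noindent
{\it From here through \S \ref{s:K3} we assume that $g \ge 3$ and that $A$ has
no vanishing theta constant. We write $S=\Sym V_2$, $I=I_K$ and $J=J_K$.}

\vskip 1ex

For $F \in S$ let $F|_z$ denote the value of $F$ at $x=\vp(z)$. Thus $I$
consists of the polynomials with $F|_z=0$ for all $z$. By \eqref{eq:add} we
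have $q_m|_z=\theta_m(0)\theta_m(2z)$, so $I_2=0$.

The substitutions $x \mapsto U_nx$ preserve $I$ and $J$. They multiply each
$q_m$ by a sign, and this gives a character of $(\Z/2)^{2g}$ which depends
additively and injectively on $m$. Hence $S_4$ is the direct sum of the
eigenspaces
\begin{displaymath}
S_4^{(n)}=\textrm{span}\,\{q_m\,q_{m+n}\},
\end{displaymath}
and $I_4$ and $J_4$ are the sums of their intersections $I_4^{(n)}$ and
$J_4^{(n)}$ with these spaces. The result of this section is:

\begin{proposition}
\label{prop:K-inv}
We have $I_4^{(n)}=J_4^{(n)}$ for $n \ne 0$. The quotient
$I_4^{(0)}/J_4^{(0)}$ has dimension at most $(3^g+1)/2-2^g$.
\end{proposition}

For $t \in \C^g$ consider the symmetric matrix of quadratic forms
\begin{displaymath}
B(t)=\frac{2}{N}\sum_{m \textrm{ even}}
\frac{\theta_m(2t)}{\theta_m(0)}\,q_m\,U_m .
\end{displaymath}

\begin{lemma}
\label{lem:B}
We have
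\begin{equation}
\label{eq:B}
B(t)|_z=\vp(z+t)\,\vp(z-t)^T+\vp(z-t)\,\vp(z+t)^T .
\end{equation}
If $\theta_n(t)=0$, then the entries of $B(t)U_nx$ lie in $I_3$.
\end{lemma}

\begin{proof}
Let $X$ be the right side of \eqref{eq:B}. By \eqref{eq:add},
\begin{displaymath}
\tr(U_m^TX)=\theta_m(2z)\big(\theta_m(2t)+\theta_m(-2t)\big),
\end{displaymath}
so \eqref{eq:B} follows from \eqref{eq:expand}. A second use of \eqref{eq:add}
gives
\begin{equation}
\label{eq:Bx}
\begin{split}
\big(B(t)U_nx\big)\big|_z=\theta_n(t)\big( &\theta_n(2z+t)\,\vp(z-t) \\
&+\ve(n)\,\theta_n(2z-t)\,\vp(z+t)\big),
\end{split}
\end{equation}
which proves the second statement.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K-inv}]
Put
\begin{displaymath}
F_n(t)=\langle x,B(t)U_nx \rangle=\langle B(t)x,U_nx \rangle
=\frac{2}{N}\sum_{m \textrm{ even}}
\pm\frac{\theta_m(2t)}{\theta_m(0)}\,q_m\,q_{m+n}.
\end{displaymath}
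As a function of $t$ this is an element of $V_4^+ \otimes S_4^{(n)}$. Since the
$\theta_m(2t)$ are linearly independent, the quartics $F_n(t)$ span
$S_4^{(n)}$. By Lemma~\ref{lem:B} and the first two expressions above,
$F_n(t)$ lies in $J$ if either $\theta_n(t)$ or $\theta(t)$ is zero. Finally,
\eqref{eq:Bx} and \eqref{eq:add} give
\begin{equation}
\label{eq:Fz}
\begin{gathered}
F_n(t)|_z=\theta(t)\,\theta_n(t)\,\big(h_z(t)+\ve(n)\,h_z(-t)\big), \\
\textrm{where} \quad h_z(t)=\theta_n(2z+t)\,\theta(2z-t).
\end{gathered}
\end{equation}

Let $W_n$ be the space of entire functions with the same factor of automorphy
as $\theta\theta_n$. The $h_z$ lie in $W_n$. Translating the divisor of $h_z$
by $\eta \in A[2]$ amounts to replacing $z$ by $z+\eta/2$. So by (F2) the $h_z$
span $W_n$.

Now let $\lambda$ be a linear form on $S_4^{(n)}$ which vanishes on
$J_4^{(n)}$. Suppose first that $n \ne 0$. The even function
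$\lambda(F_n(t))$ vanishes on the two distinct prime divisors defined by
$\theta$ and $\theta_n$. It is thus equal to $\theta\theta_nh$, with
$h \in W_n$ and $h(-t)=\ve(n)h(t)$. Such an $h$ is a linear combination of the
functions $h_z(t)+\ve(n)h_z(-t)$. By \eqref{eq:Fz}, and because the $F_n(t)$
span $S_4^{(n)}$, the form $\lambda$ is a linear combination of the evaluations
$F \mapsto F|_z$. Hence it vanishes on $I_4^{(n)}$. This proves that
$I_4^{(n)}=J_4^{(n)}$.

Suppose next that $n=0$. Then $\lambda(F_0(t))=\theta(t)h(t)$ with
$h \in V_3^+$, and $h$ determines $\lambda$. So $J_4^{(0)}$ has codimension at
most $(3^g+1)/2$ in $S_4^{(0)}$. By \eqref{eq:Fz}, the evaluations correspond
to the functions $h=2\theta h_z$, which span $\theta \cdot V_2$. So
$I_4^{(0)}$ has codimension $2^g$, and the bound follows.
\end{proof}

\section{Linear forms annihilate the quartic generators --- set-up}
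\label{s:K2}

In this section we produce a family of invariant quartic equations which are
annihilated by linear forms modulo $J$. It is indexed by
\begin{displaymath}
\Sigma=\{(t,b) \in \Theta \times \Theta : b+2t \in \Theta\}.
\end{displaymath}
For $a,b \in \C^g$ define an element of $S_4^{(0)}$ by
\begin{displaymath}
G(a,b)=\sum_{m \textrm{ even}} \langle \vp(a),U_m\vp(b) \rangle\,
\frac{q_m^2}{\theta_m(0)^2}.
\end{displaymath}

\begin{proposition}
\label{prop:K-kill}
If $(t,b) \in \Sigma$, then $G(b+2t,b)$ lies in $I_4^{(0)}$, and
$x_\sigma\,G(b+2t,b)$ lies in $J$ for every $\sigma$.
\end{proposition}

We first relate $G$ to the matrices $B(t)$. Put
$f_z(a)=\theta(2z+a)\theta(2z-a)$. By \eqref{eq:add} this is
$\langle \vp(2z),\vp(a) \rangle$, so the functions $f_z$ span $V_2$.

\begin{lemma}
\label{lem:G}
We have $\tr\big(B(s)B(t)\big)=\frac{4}{N}\,G(s+t,s-t)$, and
\begin{equation}
\label{eq:Gz}
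G(a,b)|_z=\frac{N}{2}\big(\theta(a)^2f_z(b)+f_z(a)\,\theta(b)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For even $m$ and $m'$, the trace of $U_mU_{m'}$ is $N$ if $m=m'$ and is zero
otherwise. Also $\theta_m(2s)\theta_m(2t)=
\langle \vp(s+t),U_m\vp(s-t) \rangle$. This gives the first formula.

Put $a=s+t$, $b=s-t$, $u_\pm=\vp(z \pm s)$ and $v_\pm=\vp(z \pm t)$. By
\eqref{eq:add},
\begin{equation}
\label{eq:uv}
\langle u_\pm,v_\pm \rangle=\theta(2z \pm a)\,\theta(b), \qquad
\langle u_\pm,v_\mp \rangle=\theta(2z \pm b)\,\theta(a).
\end{equation}
By \eqref{eq:B}, the trace of $B(s)B(t)|_z$ is
\begin{displaymath}
2\langle u_+,v_+ \rangle\langle u_-,v_- \rangle
+2\langle u_+,v_- \rangle\langle u_-,v_+ \rangle .
\end{displaymath}
Substituting \eqref{eq:uv} yields \eqref{eq:Gz}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K-kill}]
Put $s=b+t$. Then $\theta$ vanishes at $t$, $s+t$ and $s-t$. All four products
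in \eqref{eq:uv} are zero, so \eqref{eq:B} shows that the entries of
$B(s)B(t)$ lie in $I_4$. Write
\begin{displaymath}
B(s)B(t)=\sum_n E_n\,U_n .
\end{displaymath}
By \eqref{eq:expand} each $E_n$ lies in $I_4$. Since
$U_mU_{m'}=\pm U_{m+m'}$, it also lies in $S_4^{(n)}$.
Proposition~\ref{prop:K-inv} therefore gives $E_n \in J$ for $n \ne 0$. In
other words, modulo $J$ the matrix $B(s)B(t)$ is the scalar $E_0$. By
Lemma~\ref{lem:G}, $E_0=4N^{-2}G(b+2t,b)$.

On the other hand, $\theta(t)=0$, so the entries of $B(t)x$ lie in $J$ by
Lemma~\ref{lem:B}. Hence
\begin{displaymath}
E_0\,x \equiv \big(B(s)B(t)\big)x=B(s)\big(B(t)x\big) \equiv 0 \pmod{J},
\end{displaymath}
as required.
\end{proof}

\section{Interlude: a divisor in $\Theta \times \Theta$}
\label{s:sigma}

We need to know that $\Sigma$ is large. The statement below concerns only the
geometry of $\Theta$; it uses (F1) and $g \ge 3$, but not the assumption on
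theta constants.

\begin{proposition}
\label{prop:sigma}
Let $\Phi(a,b)$ be an element of $V_2 \otimes V_2$ such that $\Phi(b+2t,b)=0$
for all $(t,b) \in \Sigma$. Then $\Phi$ vanishes on $\Theta \times \Theta$.
\end{proposition}

Let $\Sigma^\circ \subset \Sigma$ be the open set of pairs $(t,b)$ such that:
\begin{itemize}
\item[(i)] $t$ and $b+2t$ are smooth points of $\Theta$ with different images
under the Gauss map;
\item[(ii)] $t$ does not lie on $\Theta+\eta$ for any non-zero
$\eta \in A[2]$.
\end{itemize}

\begin{lemma}
\label{lem:dense}
The complement of $\Sigma^\circ$ in $\Sigma$ has dimension at most $2g-4$.
\end{lemma}

\begin{proof}
The fiber of $\Sigma$ over $t \in \Theta$ is $\Theta \cap (\Theta-2t)$. It has
dimension $g-2$ if $2t \ne 0$, and dimension $g-1$ for the finitely many other
$t$. So $\Sigma$ is a proper subset of the irreducible variety
$\Theta \times \Theta$. Being locally defined by one equation, it has pure
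dimension $2g-3$. It is enough to show that each irreducible component
$\Sigma'$ meets $\Sigma^\circ$.

If the first projection $\Sigma' \to \Theta$ were not surjective, the
description of the fibers would give
\begin{displaymath}
\dim \Sigma' \le \max(2g-4,\,g-1).
\end{displaymath}
This is less than $2g-3$, since $g \ge 3$. So the projection is surjective.

Take a general point $t \in \Theta$. By (F1), it is a smooth point, it
satisfies (ii), and the fiber of the Gauss map through it is finite. As $(t,b)$
runs over the fiber of $\Sigma'$ above $t$, the point $b+2t$ runs over a subset
of $\Theta$ of dimension $g-2 \ge 1$. This subset cannot be contained in the
union of a finite set and the singular locus of $\Theta$, which has dimension
at most $g-3$. Thus (i) holds for some $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sigma}]
Suppose that $\Phi$ does not vanish on $\Theta \times \Theta$. Choose a general
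point $b \in \Theta$. Then $\Phi(\,\cdot\,,b)$ does not vanish identically on
$\Theta$. By Lemma~\ref{lem:dense}, the fiber of
$\Sigma \setminus \Sigma^\circ$ above $b$, for the second projection, has
dimension at most $g-3$.

Let $Y$ and $D$ be the pull-backs of $\Theta$ and of the divisor of
$\Phi(\,\cdot\,,b)$ under the \'etale map $A \to A$, $t \mapsto b+2t$. These
effective divisors are invariant under $A[2]$ and have no common component.
They are numerically equivalent to $4\Theta$ and $8\Theta$.

The set $\Theta \cap Y$ is the fiber of $\Sigma$ above $b$. Each of its
components has dimension at least $g-2$, and so contains a point $t$ with
$(t,b) \in \Sigma^\circ$. The tangent space of $Y$ at $t$ is a translate of the
tangent space of $\Theta$ at $b+2t$. So by (i), $\Theta$ and $Y$ are smooth and
transverse at $t$. It follows that the intersection cycle $Z=\Theta \cdot Y$ is
reduced of dimension $g-2$. Its degree is $Z \cdot \Theta^{g-2}=4 \cdot g!$.

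By (ii), no component of $Z$ lies in $\Theta+\eta$ for a non-zero
$\eta \in A[2]$. Hence no two of the $4^g$ translates $Z+\eta$ have a component
in common. By hypothesis $Z$ is contained in $D \cap Y$, and by invariance so
are all these translates. Comparing degrees, we find
\begin{displaymath}
4^g \cdot 4 \cdot g! \le D \cdot Y \cdot \Theta^{g-2}=32 \cdot g!,
\end{displaymath}
which is false.
\end{proof}

\section{Completion of the proof of Theorem~\ref{thm:K}}
\label{s:K3}

We can now show that Proposition~\ref{prop:K-kill} accounts for all of the
invariant equations.

\begin{proposition}
\label{prop:K-span}
The quartics $G(b+2t,b)$ with $(t,b) \in \Sigma$ span $I_4^{(0)}$.
\end{proposition}

\begin{proof}
They lie in $I_4^{(0)}$ by Proposition~\ref{prop:K-kill}. Let $\lambda$ be a
linear form on $S_4^{(0)}$ which vanishes on all of them. We must show that
$\lambda$ vanishes on $I_4^{(0)}$. Put
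\begin{displaymath}
\Phi(a,b)=\lambda(G(a,b))=\sum_{m \textrm{ even}}
\frac{\lambda(q_m^2)}{\theta_m(0)^2}\,\langle \vp(a),U_m\vp(b) \rangle .
\end{displaymath}
This is a symmetric element of $V_2 \otimes V_2$. It determines $\lambda$,
because the $U_m$ are linearly independent and the $q_m^2$ span $S_4^{(0)}$.

By Proposition~\ref{prop:sigma}, $\Phi$ vanishes on $\Theta \times \Theta$. The
elements of $V_2$ vanishing on $\Theta$ are the multiples of $\theta^2$, so
$\Phi$ lies in $\theta^2 \otimes V_2+V_2 \otimes \theta^2$. By symmetry,
\begin{displaymath}
\Phi(a,b)=\theta(a)^2f(b)+f(a)\,\theta(b)^2
\end{displaymath}
for some $f \in V_2$. Write $f$ as a linear combination of functions $f_z$.
Then \eqref{eq:Gz} shows that $\lambda$ is a linear combination of evaluations
$F \mapsto F|_z$. These vanish on $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
By (F4), the $S$-module $I/J$ is generated by its part of degree four. By
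Proposition~\ref{prop:K-inv} this part is $I_4^{(0)}/J_4^{(0)}$, and by
Propositions~\ref{prop:K-kill} and~\ref{prop:K-span} it is annihilated by
$S_1$. So $I/J$ is concentrated in degree four. Its dimension is
$(3^g+1)/2-2^g$ by Proposition~\ref{prop:K-inv} and (F5). As $I$ and $J$ agree
in all degrees $\ge 5$, they define the same subscheme.
\end{proof}

\section{Explicit hypersurfaces, other polarizations, and hyperelliptic
Jacobians}
\label{s:compl}

Here we prove the remaining statements of the introduction.

\subsection{Explicit hypersurfaces}

\begin{proof}[Proof of Corollary~\ref{cor:coble}]
By the two theorems, it suffices to show that the partial derivatives of the
$C_a$ span the quadrics in $I_A$, and that those of the $Q_a$ span the cubics
in $I_K$.

For the first claim we use the identity
\begin{equation}
\label{eq:tetra}
P_0(a)=\sum_{j,l} \vt_j(a)\,\vt_l(z_1)\,\vt_{l+j}(z_2)\,\vt_{l-j}(z_3).
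\end{equation}
To prove it, expand the four factors of $P_0(a)$ as series with indices
$n_0,\ldots,n_3$. The frequencies of $z_1$, $z_2$, $z_3$ and $a$ are
\begin{displaymath}
(k_1,k_2,k_3,k_4)=(n_0+n_1-n_3,\ n_0-n_1+n_2,\ n_0-n_2+n_3,\ n_1+n_2+n_3).
\end{displaymath}
We have $\sum \tau[k_i]=3\sum \tau[n_i]$. The image of this substitution has
index $9^g$ in $\Z^{4g}$ and satisfies $k_2 \equiv k_1+k_4$ and
$k_3 \equiv k_1-k_4$ modulo $3$. So it is the whole lattice defined by these
congruences, which gives \eqref{eq:tetra}.

Now
\begin{displaymath}
\frac{\partial C_a}{\partial x_l}=3\sum_j \vt_j(a)\,x_{l+j}\,x_{l-j}.
\end{displaymath}
If $\theta(a)=0$, then $P_0(a)$ vanishes on $z_2=z_3$, so by \eqref{eq:tetra}
these quadrics lie in $I_A$. Let $\lambda$ be a linear form on $\Sym^2 V_3$
which vanishes on them for every such $a$. For each $l$, the function
$a \mapsto \lambda(\partial C_a/\partial x_l)$ lies in $\theta \cdot V_2$, and
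these $3^g$ functions determine $\lambda$. So the quadrics span a subspace of
codimension at most $3^g \cdot 2^g=\dim V_6$. By (F3) they span all the
quadrics in $I_A$.

For the second claim, the gradient of $Q_a$ is $2N\,B(a)x$. Its entries lie in
$I_K$ when $\theta(a)=0$, by Lemma~\ref{lem:B}. Let $\lambda$ be a linear form
on $\Sym^3 V_2$ which vanishes on these entries for every such $a$. The $N$
entries of $\lambda(B(t)x)$, as functions of $t$, lie in $\theta \cdot V_3^+$.
They determine $\lambda$, since the cubics $q_mx_\sigma$ span $\Sym^3 V_2$. So
the partial derivatives span a subspace of codimension at most
$2^g(3^g+1)/2=\dim V_6^+$, and we conclude by (F4).
\end{proof}

\subsection{Other polarizations}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
An elliptic curve of $L$-degree one is embedded by $|L^3|$ as a plane cubic.
Every quadric through $X$ then contains the plane of this cubic, and an abelian
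variety contains no plane.

Conversely, suppose that there is no such curve. By the decomposition theorem
\cite[Theorem~4.3.1]{BL}, the pair $(X,L)$ is a product of a pair $(X_0,L_0)$,
where $L_0$ has no base divisor, and of indecomposable principally polarized
abelian varieties. The latter have dimension at least two by our hypothesis.
The ideal of $X_0$ in the embedding by $|L_0^3|$ is generated by quadrics
\cite[\S 6]{PP}, and Theorem~\ref{thm:A} applies to the other factors. Thus, in
the product of the ambient projective spaces of the factors, $X$ is defined by
forms of multidegree $(2,\ldots,2)$. These forms are restrictions of quadrics
under the Segre embedding, whose image is itself defined by quadrics. The
resulting embedding of $X$ is the one given by $|L^3|$.
\end{proof}

\subsection{Hyperelliptic Jacobians}

We use Fay's trisecant identity \cite{Fay} in the following form. If
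$p_1,\ldots,p_4$ are points of a curve $C$ and $r \in \Pic^{-1}(C)$ satisfies
$2r=p_4-p_1-p_2-p_3$, then $r+p_1$, $r+p_2$ and $r+p_3$ have collinear images
in the Kummer variety of the Jacobian.

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
Let $A$ be the Jacobian of $C$, and let $h$ be the hyperelliptic class. Take
general points $p_1,\ldots,p_4$ on $C$ and choose $r$ with
$2r=h-p_1-p_2-p_3-p_4$. The four points $r+p_i$ have distinct images in $K$,
since $r+p_1=-(r+p_2)$, for instance, would force $p_3+p_4=h$. Each $h-p_i$ is
the class of a point, so Fay's identity applies to any three of the four. Thus
there is a line $\ell$ meeting $K$ in at least four points. Every cubic through
$K$ contains $\ell$.

It remains to check that $\ell \not\subset K$. Otherwise a curve in $A$ lying
over $\ell$ has $\Theta$-degree one. Let $\Gamma$ be its normalization. The
translates of $\Theta$ restrict to effective classes of degree one on $\Gamma$.
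These classes fill out a translate of a non-zero abelian subvariety of
$\Pic^0(\Gamma)$, because $\Gamma \to A$ is not constant. So $\Gamma$ is
elliptic. Then $A$ contains an elliptic curve of $\Theta$-degree one, which
splits off as a principally polarized factor. This is impossible for the
Jacobian of a smooth curve of genus $g \ge 2$.
\end{proof}

\end{document}
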